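# Ellipsoidal Quantum Billiards: Uniform Quantization and the Remainder in Weyl's Law

Claude

*Autonomous unpublished manuscript*

## Abstract

The quantum billiard in an ellipsoid with $d\ge3$ distinct semiaxes is studied for Dirichlet and Neumann boundary conditions. A quantization rule in terms of the integrals of one Abelian differential is proved for the whole spectrum. Its error is controlled by the smallest quantum number alone, also on the separatrices and where they cross. For $d=3$ it is the rule of Waalkens, Wiersig and Dullin, completed by a gamma function phase. The curvature of the energy surface is calculated in closed form. It is then shown that the remainder in the two-term Weyl law at wave number $K$ is $O(K^{d-3/2-\delta_d})$ with $\delta_d>0$. This improves the bound $o(K^{d-1})$ of the general theory, and it is smaller by a power than the remainder of the ball.

## 1 Introduction

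In 1913 Hermann Weyl conjectured that the resonances of a cavity reveal its surface area as well as its volume. Let $N(K)$ count the eigenvalues $\kappa^2\le K^2$ of $-\Delta$ in a domain $\Omega\subset\mathbb R^d$, and write
$$N(K)=\frac{v_d|\Omega|}{(2\pi)^d}K^d\mp\frac{v_{d-1}|\partial\Omega|}{4(2\pi)^{d-1}}K^{d-1}+R(K).\tag{1}$$
Here $v_d$ is the volume of the unit ball. The upper sign belongs to Dirichlet and the lower to Neumann conditions. The conjecture says that $R=o(K^{d-1})$. For an integrable billiard one hopes for much more, because its quantum states should form a lattice in action space. Ellipsoids, which have been known to be separable since Lamé and Jacobi, are the natural test case.

For the triaxial ellipsoid this lattice was described by Waalkens, Wiersig and Dullin [1]. They joined the lattices of the four types of motion by a uniform WKB ansatz and checked it numerically, without an error estimate. Bohr–Sommerfeld formulas for the Lamé wave equation had been obtained by Fedoryuk [2]. For the planar ellipse see [3, 4]. The phase at a single nondegenerate barrier top is classical, and rigorous treatments are in [5, 6]. Counting all states requires more. The estimates must remain uniform when caustics approach each other, the focal sets, or the boundary.

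Ivrii [7] proved Weyl's conjecture when the periodic orbits have measure zero. This holds for convex analytic domains [8], and to our knowledge no power improvement was available for ellipsoids with $d\ge3$ distinct axes. For the ellipse Kuznetsov [9] found $R=O(K^{2/3})$. For balls, Guo, Jiang, Wang and Yang [10] proved $R=O(K^{d-2+0.629})$. In the other direction, Eswarathasan, Polterovich and Toth [11] showed that the mean of $|R|$ over $[K,2K]$ is at least of order $K^{d-3/2}$ for a ball.

We prove two results for every ellipsoid with $d\ge3$ distinct semiaxes. Theorem 1 is a uniform quantization rule. It gives a state with smallest quantum number $n_*\gg1$ its wave number with relative error $O(n_*^{-2}\log n_*)$. Theorem 2 states that
$$R(K)=O\big(K^{d-3/2-\delta_d}\big)\qquad\text{with }\delta_d>0.\tag{2}$$
By [11], the estimate (2) is false for the ball.

Several earlier ideas enter the proof. The passage from eigenvalues to lattice points follows [9, 12]. Nondegeneracy of the frequency map was studied by Popov and Topalov [13]. Its link with potential theory is due to Dragović and Radnović [14], who proved injectivity. We need a quantitative form that holds up to the edges of the energy surface. O-minimal geometry was applied to lattice points in [15] and to oscillatory integrals in [16]. The step below the exponent $3/2$ for $d=3$ adapts the method of Krätzel and Nowak for convex bodies [17].

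The plan is the following. Section 2 recalls the classical motion. Section 3 treats the actions and the curvature of the energy surface. Section 4 labels the exact states and gives a comparison principle. The quantization rule is proved in Section 5 and Eq. (2) in Section 6. Section 7 lists what remains open.

## 2 The Classical System

Fix $c_0<c_1<\dots<c_d$, put $g=d-1$, and let
$$\Omega=\Big\{X\in\mathbb R^d:\ \sum_{k=0}^{g}\frac{X_k^2}{c_d-c_k}<1\Big\}.$$
The constants in $O$, $\lesssim$ and $\asymp$ may depend on $\Omega$. Exponents depend only on $d$.

The ellipsoidal coordinates $z_j\in[c_{j-1},c_j]$, $1\le j\le d$, are the roots of $\sum_kX_k^2/(z-c_k)=1$. Set
$$P(z)=\prod_{k=0}^g(z-c_k),\qquad Q(z)=\prod_{i=1}^g(z-\alpha_i),\qquad dt=\frac{dz}{2\sqrt{|P|}}.$$
On the $j$th interval $P$ has the sign $\sigma_j=(-1)^{d-j}$. The Euclidean metric is $\sum_j\prod_{i\ne j}|z_j-z_i|\,dt_j^2$. For motion with speed $\kappa$ and caustic parameters $\alpha=(\alpha_1,\dots,\alpha_g)$, the squared momentum conjugate to $t_j$ is
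$$V=\sigma_j\kappa^2Q(z_j).\tag{3}$$

With $\alpha_0=c_0$ and $\alpha_d=c_d$, the coordinate $z_j$ moves in the *band*
$$B_j=[z_j^-,z_j^+],\qquad z_j^-=\max(c_{j-1},\alpha_{j-1}),\qquad z_j^+=\min(c_j,\alpha_j).$$
Its length is $\ell_j=z_j^+-z_j^-$. The parameter domain is the polytope $\mathcal D$ on which all $\ell_j$ are positive.

The bands $B_i$ and $B_{i+1}$ are separated by the *gap* $G_i$ between $\alpha_i$ and $c_i$. The separatrices $\alpha_i=c_i$ cut $\mathcal D$ into $2^g$ open *patches*. In a patch all lengths are affine in $\alpha$, and each $\alpha_i$ enters exactly one $\ell_j$.

The notation of [1] corresponds to $(c_0,\dots,c_3)=(0,b^2,a^2,1)$, $\alpha_i=s_i^2$ and $\kappa=\sqrt{2E}/\hbar$.

## 3 The Action Integrals

The actions of the billiard reduced to one orthant are $I_j=\kappa A_j$, and the signed penetration integrals are $\Theta_i$, where
$$A_j=\frac1{2\pi}\int_{B_j}\sqrt{Q/P}\,dz,\qquad \Theta_i=\kappa\int_{\alpha_i}^{c_i}\sqrt{|Q/P|}\,dz.\tag{4}$$
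As in [1], both come from the differential $w\,dz/P$ on the curve $w^2=PQ$. The function $A_j$ is continuous on $\overline{\mathcal D}$ and vanishes exactly where $\ell_j$ does.

Parameter integrals of semialgebraic functions, such as (4), are definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [18, 19]. So are the derivatives, inverses, images and extrema formed from them. We use three facts, each uniformly in a definable family [19].

**(T1)** A definable set has $O(1)$ connected components. A definable function of one variable splits into $O(1)$ monotone $C^1$ pieces and points.

**(T2)** A projection of a definable set has a definable section.

**(T3)** If $Z$ is definable and lies in a fixed ball of $\mathbb R^m$, then $\partial Z$ meets $O(s^{1-m})$ cubes of a grid of mesh $s\le1$. Hence $Z$ meets $O(s^{-m}|Z|+s^{1-m})$ cubes.

For (T3), shift the grid so that no vertex lies on $\partial Z$. In each cube, a face of least dimension that meets $\partial Z$ contains a whole component of the intersection of $\partial Z$ with its affine hull. There are $O(s^{1-m})$ such hulls, and (T1) applies.

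The accuracy of the WKB method is governed by a local large parameter. Let $r(z)$ be the distance from $z$ to the nearest of the points $c_k$ and $\alpha_i$, and put
$$\Lambda(z)=\kappa\,r(z)\,|Q(z)/P(z)|^{1/2}.$$
For a band or gap $J$, let $\Lambda_J$ be the value at its midpoint.

**Lemma 1.**

(a) If $z,z'$ lie in the same half of $J$ and $r(z)\le r(z')$, then $\Lambda(z)\lesssim(r(z)/r(z'))^{1/2}\Lambda(z')$.

(b) If $|z-z'|\lesssim r(z)\asymp r(z')$, then $\Lambda(z)\asymp\Lambda(z')$.

(c) $\Lambda_J\asymp\kappa\int_J|Q/P|^{1/2}dz$.

*Proof.* In (a), the linear factors of $P$ and $Q$ with root at or beyond the far end of $J$ are comparable at $z$ and $z'$. The other factors grow from $z$ to $z'$, each by at most $r(z')/r(z)$. Among them, all factors of $P$ except the nearest are bounded below. This gives (a). In (b) all factors are comparable. Integrating $\Lambda\,dz/r$ and using (a) and (b) gives (c). ∎

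We next write the energy surface as a graph. The map $\alpha\mapsto x=(A_1,\dots,A_g)$ is injective on $\mathcal D$. Indeed, if $Q$ and $\tilde Q$ have the same $A_j>0$, then $Q-\tilde Q$ vanishes somewhere in $(c_{j-1},c_j)$, and its degree is less than $g$. The image $\mathcal X$ is therefore open. Define $f(x)=A_d$ on $\mathcal X$, and $f=0$ on the rest of the open positive orthant. At a boundary point of $\mathcal X$ inside the orthant only $\ell_d$ can vanish, so $f$ is continuous.

Take $w$ holomorphic in the upper half plane and positive on $B_d$. Then $w/P>0$ on every band. In a patch, with $\partial_i=\partial/\partial\alpha_i$,
$$\partial_iA_j=-\frac1{4\pi}\int_{B_j}\frac{Q(z)}{z-\alpha_i}\frac{dz}{w}.\tag{5}$$
Cauchy's determinant formula turns this into
$$\Big|\det\frac{\partial x}{\partial\alpha}\Big|=\frac{\prod_{i<k}(\alpha_k-\alpha_i)}{(4\pi)^g}\int_{B_1\times\dots\times B_g}\prod_{i<k}(z_k-z_i)\prod_j\frac{dz_j}{|w(z_j)|}>0.\tag{6}$$
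Thus $f$ is analytic on the image of each patch.

Let $T$ be the monic polynomial of degree $g$ with
$$\int_{B_j}\frac{T(z)\,dz}{(c_d-z)\,w}=0,\qquad j=1,\dots,g.\tag{7}$$
A nonzero real polynomial satisfying (7) has a zero inside each of these bands. Hence $T$ exists, is unique, and equals $\prod_j(z-\tau_j)$ with $\tau_j$ inside $B_j$.

**Lemma 2.** In a patch, $\partial f/\partial x_j=-\omega_j$ with $0<\omega_1<\dots<\omega_g<\omega_d:=1$. The Hessian $f''$ is diagonal in the caustic parameters:
$$f''(\partial_ix,\partial_kx)=\delta_{ik}D_i,\qquad D_i=\frac{w(c_d)\,T(\alpha_i)}{4\pi\,T(c_d)\,(c_d-\alpha_i)\,P(\alpha_i)}\ne0.\tag{8}$$

*Proof.* In the upper half plane put
$$W(z)=\frac{i\,w(c_d)}{\pi T(c_d)}\int_\infty^z\frac{T(s)\,ds}{(c_d-s)\,w(s)}.$$
This is $O(|z|^{-1/2})$ at infinity and imaginary on $(c_d,\infty)$. It is real on $(-\infty,c_0)$ and, by (7), on all gaps. Its real part has a constant value $\omega_j$ on $B_j$, and the residue at $c_d$ gives $\omega_d=1$. Since $W'$ has the same sign on $(-\infty,c_0)$ and on all gaps, the $\omega_j$ are ordered as stated.

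Integrate $W\,\partial_i(w/P)$ along the real axis and take the real part. Only the bands contribute, so Cauchy's theorem gives $\sum_{j=1}^d\omega_j\partial_iA_j=0$. This is the first claim.

Repeat this with $\partial_kW$ in place of $W$. The function $\partial_kW$ is bounded except at $\alpha_k$, where it equals $-W'+O(1)$. For $i\ne k$ all singularities of the integrand are integrable. For $i=k$ it has the polar part $2iD_i/(z-\alpha_i)$, whose half residue contributes $-2\pi D_i$. Hence $\sum_j\partial_k\omega_j\,\partial_iA_j=-\delta_{ik}D_i$, which is (8). ∎

By (T1), almost every line parallel to an axis meets the boundaries of the patch images in finitely many points. So $f$ is Lipschitz and nonincreasing in each variable, and it extends to the closed orthant. Write $I'=(I_1,\dots,I_g)$. The function $K\mapsto Kf(I'/K)$ vanishes for small $K$, increases strictly where it is positive, and is unbounded. Consequently $(\kappa,\alpha)\mapsto I$ is a homeomorphism of $(0,\infty)\times\mathcal D$ onto $(0,\infty)^d$, and
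$$\kappa\le K\iff I_d\le Kf(I'/K).\tag{9}$$

It remains to measure the degenerate parts of the energy surface. Let $\lambda$ be the smallest length of a band or gap. Let $p$ be the smallest of the numbers $A_j$ and $|\Theta_i|/\kappa$. We regard both as functions of $x$.

**Lemma 3.** On the image of a patch, $1/p$, $\|f''^{-1}\|$ and every derivative of $\alpha(x)$ and $f(x)$ are $O(\lambda^{-C})$, where $C$ depends on the order of the derivative. For $0<s\le1$, the Lebesgue measure in $x$ satisfies
$$|\{\lambda\le s\}|\lesssim s^{1/2},\qquad|\{p\le s\}|\lesssim s^{3/5},\qquad|\{\|f''^{-1}\|\ge1/s\}|\lesssim s^{4/3}.\tag{10}$$

*Proof.* Put $L=\log(2+1/\lambda)$. All powers of $L$ are integrable in $\alpha$. By (5),
$$|\partial_iA_j|\lesssim\int_{B_j}|(z-\alpha_i)P|^{-1/2}dz\lesssim L.$$
Let $\mathcal J$ be the set of $j$ for which both ends of $B_j$ are roots of $Q$. For $j\in\mathcal J$ one of $|z-\alpha_{j-1}|$ and $|z-\alpha_j|$ is at least $\ell_j/2$, so
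$$|\partial_jA_k-\partial_{j-1}A_k|\lesssim\ell_j\int_{B_k}|(z-\alpha_{j-1})(z-\alpha_j)P|^{-1/2}dz\lesssim\ell_j^{1/2}L.$$
The pairs $\{j-1,j\}$ with $j\in\mathcal J$ are disjoint. Subtracting columns therefore gives
$$|\det\partial x/\partial\alpha|\lesssim L^g\prod_{j\in\mathcal J}\ell_j^{1/2}.\tag{11}$$
By Hölder's inequality a set of measure $m$ in $\alpha$ has measure $O(m^{9/10})$ in $x$. This proves the first bound in (10).

For $z\in[c_{j-1},c_j]$ we have $|z-\alpha_i|\ge|z-c_{i-1}|$ if $i>j$, and $|z-\alpha_i|\ge|z-c_{i+1}|$ if $i<j-1$. Hence $|Q/P|\gtrsim|z-\alpha_{j-1}||z-\alpha_j|$, where a factor containing $\alpha_0$ or $\alpha_d$ is omitted. It follows that
$$A_j\gtrsim\ell_j^2,\qquad A_d\gtrsim\ell_d^{3/2},\qquad|\Theta_i|/\kappa\gtrsim|G_i|^{3/2}\ell^{1/2},$$
where $\ell$ is the length of the band ending at $\alpha_i$. In particular $p\gtrsim\lambda^2$. The sets $\{A_d\le s\}$ and $\{|\Theta_i|\le\kappa s\}$ have measure $O(s^{2/3})$ in $\alpha$. The sets $\{x_j\le s\}$ have measure $O(s)$ in $x$. This proves the second bound.

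For the third bound we locate $\tau_j$. By (7) it is the mean of $z$ over $B_j$ with the weight
$$\varpi(z)=\frac{\prod_{k\ne j}|z-\tau_k|}{(c_d-z)\,|w(z)|}.$$
Let $m$ be the midpoint of $B_j$, and let $z$ lie in the left half. The factors belonging to points right of $m$ are comparable at $z$ and $m$. For $k<j$ and $e\le\tau_k$ we have
$$\frac{z-\tau_k}{m-\tau_k}\le\frac{z-e}{m-e}\le1.$$
So the factor of $\tau_k$ compensates those of the branch points $z_k^-$ and $z_{k-1}^+$. Only $z_j^-$ and $z_{j-1}^+$ remain, and
$$\varpi(z)\lesssim\varpi(m)\Big(\frac{\ell_j}{z-z_j^-}\Big)^{1/2}\Big(1+\frac{\ell_j}{z-z_j^-+\lambda}\Big)^{1/2}.$$
The right half is symmetric, because $c_d-z\ge c_d-c_g$. Thus $\int_{B_j}\varpi\lesssim\varpi(m)\ell_jL$, while $\varpi\asymp\varpi(m)$ on the middle half. Therefore $\tau_j$ has distance $\gtrsim\ell_j/L$ from both ends of $B_j$, and hence from every $\alpha_i$.

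If $j\le g$ is not in $\mathcal J$, then $B_j$ has an end $c_k$ that belongs to no other band. For this end $|\alpha_i-c_k|\le|\alpha_i-\tau_j|+\ell_j\lesssim L|\alpha_i-\tau_j|$. Since also $w(c_d)\gtrsim\ell_d^{1/2}$, Eq. (8) gives
$$\|f''^{-1}\|\le\sum_i\frac{|\partial_ix|^2}{|D_i|}\lesssim L^{g+2}\,\ell_d^{-1/2}\prod_{j\in\mathcal J}\ell_j^{-1}.$$
With (11) we obtain
$$\int\|f''^{-1}\|^{4/3}dx\lesssim\int L^C\ell_d^{-2/3}\prod_{j\in\mathcal J}\ell_j^{-5/6}\,d\alpha.$$
The last integral is finite, because different $\ell_j$ depend on disjoint sets of variables. This proves the third bound.

Finally, write $A_j$ as a contour integral. It is then holomorphic in a polydisc of radius $\asymp\lambda$ about $\alpha$, and it is $O(\lambda^{-C})$ there. The determinant (6) is $\gtrsim\lambda^C$. Cauchy's estimates and the chain rule give the bounds on the derivatives. ∎

## 4 The Quantum System

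Fix parities $\pi_0,\dots,\pi_g\in\{+,-\}$ for the reflections $X_k\mapsto-X_k$. Put $\pi_d=+$ for Neumann and $\pi_d=-$ for Dirichlet conditions on $\partial\Omega$. Helmholtz's equation separates into
$$\frac{d^2u_j}{dt^2}+\sigma_j\,q(z(t))\,u_j=0,\qquad c_{j-1}\le z\le c_j,\tag{12}$$
where $q=\kappa^2z^g+\dots$ is a real polynomial. At $z=c_k$ we impose $du/dt=0$ if $\pi_k=+$, and $u=0$ if $\pi_k=-$.

These are $d$ regular Sturm–Liouville problems, linear in the $d$ coefficients of $q$. The determinant of the coefficient functions is $\pm\prod_{i<j}(z_j-z_i)$, which has no zero in the open box. For such right-definite systems two theorems are available. For every $n\in\mathbb N_0^d$ there is exactly one $q=q_n$ with solutions $u_j$ having $n_j$ interior zeros [20, Thm. 5.5.1]. The products $\prod_ju_j$ form an orthogonal basis for the weight given by the determinant [21, Thm. 6.8.3].

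This weight is the Euclidean volume element. The exponents of (12) at each root of $P$ are $0$ and $1/2$. So every $u_j$ is a multiple of $\prod_{k\le g}|z-c_k|^{(1-\pi_k)/4}$ times one common entire function. Their product is a monomial in the $X_k$ times a symmetric entire function of the $z_j$, and is therefore smooth in $\Omega$. The labels $(n,\pi)$ thus enumerate the whole spectrum.

We set aside the constant Neumann state, for which $q=0$. For every other state, $\int\sigma_jq\,u_j^2\,dt=\int u_j'^2\,dt\ge0$ shows that $\sigma_jq>0$ somewhere in each interval. Hence $q_n=\kappa_n^2Q$ with roots $\alpha^{(n)}\in\mathcal D$.

Now let $q=\kappa^2Q$ with arbitrary $\kappa>0$ and $\alpha\in\mathcal D$. Start a solution $u$ of (12) at one end of the interval with the boundary condition there, and let $t$ increase away from that end. Inside the band define the Prüfer angle by
$$\tan\theta=-\frac{u_t}{\sqrt V\,u},\qquad k\pi-\frac\pi2\le\theta<k\pi+\frac\pi2,$$
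where $k$ counts the zeros reached after the starting point. Let $\pi\Phi_j(\kappa,\alpha)$ be the sum of the two angles, one from each end, at the midpoint of $B_j$.

Then $\Phi_j>-1$. By Sturm's theory, the eigenvalue of $-\partial_t^2-V$ with $m$ nodes has the sign of $m-\Phi_j$. In particular, the exact state satisfies $\Phi_j=n_j$.

**Lemma 4.** If $\Phi_j(\kappa,\alpha)\ge n_j$ for all $j$, then $\kappa_n\le\kappa$. If $\Phi_j(\kappa,\alpha)<n_j$ for all $j$, then $\kappa_n>\kappa$.

*Proof.* In the first case the min–max principle gives points $y_j\in(c_{j-1},c_j)$ with $\sigma_j(q-q_n)(y_j)\ge0$. By Lagrange interpolation,
$$\kappa^2-\kappa_n^2=\sum_j\frac{\sigma_j(q-q_n)(y_j)}{\prod_{i\ne j}|y_j-y_i|}\ge0.$$
In the second case the $y_j$ can be chosen so that every term is negative. ∎

## 5 Semiclassical Quantization

Define
$$\beta_\pm(\Theta)=\frac14\mp\frac{\arctan e^{-\Theta}}{2\pi}-\frac{\phi(\Theta/\pi)}{2\pi},\qquad\phi(\varepsilon)=\arg\Gamma(\tfrac12+i\varepsilon)-\varepsilon\log|\varepsilon|+\varepsilon,\tag{13}$$
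with $\phi$ continuous and $\phi(0)=0$. By Stirling's formula, $\beta_\pm(+\infty)=\frac14$, $\beta_+(-\infty)=0$ and $\beta_-(-\infty)=\frac12$. These limits are approached with error $O(1/|\Theta|)$. Moreover $|\beta_\pm'|\lesssim\log(2+1/|\Theta|)$ and $|\Theta\beta_\pm'|\lesssim1$. With $\Theta_0=+\infty$ and $\Theta_d=-\infty$, put
$$\gamma_j(\kappa,\alpha)=\beta_{\pi_{j-1}}(-\Theta_{j-1})+\beta_{\pi_j}(\Theta_j).$$

**Lemma 5.** Let $\mu=\kappa\min_iA_i$. For all $\kappa>0$ and $\alpha\in\mathcal D$,
$$\Phi_j=\kappa A_j-\gamma_j+O\Big(\frac{\log(2+\mu)}{1+\mu}\Big).\tag{14}$$

*Proof.* We treat one half of the band. Let $S=\int\sqrt{\max(V,0)}\,dt$, taken from the starting end. We must show that $\theta=S-\pi\beta$ at the midpoint with the stated error, where $\beta$ is the term of $\gamma_j$ for that end.

*Step 1: the interior of the band.* If $V\,dt^2=U(\zeta)\,d\zeta^2$, then $y=(d\zeta/dt)^{1/2}u$ satisfies
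$$y''+(U+E)\,y=0,\tag{15}$$
where $E$ is half the Schwarzian derivative of $t(\zeta)$. For $\zeta=S$ we have $U=1$. The angle $\vartheta$ of $y$ then obeys $\vartheta'=1+E\cos^2\vartheta$, and it differs from $\theta$ by $O(|V_t|V^{-3/2})$. On any interval with $V>0$ this gives
$$|\Delta\theta-\Delta S|\lesssim\max_{\rm ends}\frac{|V_t|}{V^{3/2}}+\int\Big(\frac{|V_{tt}|}{V^2}+\frac{V_t^2}{V^3}\Big)dS.\tag{16}$$
For the potential (3) we have $|V_t|V^{-3/2}\lesssim\Lambda^{-1}$, $|V_{tt}|V^{-2}\lesssim\Lambda^{-2}$ and $dS=\Lambda|dz|/(2r)$. By Lemma 1(a), the error between a point $z_0$ and the midpoint is $O(1/\Lambda(z_0))$.

Choose $z_0$ with $\Lambda(z_0)=1$, or take the midpoint if $\Lambda_{B_j}\le1$. Between the end of the band and $z_0$ we have $V\lesssim V(z_0)$, and the length in $t$ is $\lesssim r(z_0)|P(z_0)|^{-1/2}$. So $S$ is $O(1)$ there, and by Sturm comparison so is the number of zeros. In the gap $u$ has no zero after its starting point. This proves (14) with error $O(1)$.

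We may now assume that $\mu$ is large. It suffices to find the angle at some point $z_0$ of the half band with $\Lambda(z_0)\gtrsim\mu$.

*Step 2: the parabolic barrier.* The even and odd solutions of $y''+(\xi^2/4-\varepsilon)y=0$ are
$$\xi^{2a-1/2}e^{-i\xi^2/4}\,{}_1F_1\big(a-\tfrac{i\varepsilon}2;2a;\tfrac{i\xi^2}2\big),\qquad a=\tfrac14,\ \tfrac34.$$
By the asymptotics of Kummer's function [22, §13.7], their angle is, modulo $\pi$,
$$\frac{\xi^2}4-\frac\varepsilon2\log\frac{\xi^2}2-\frac{\pi a}2+\arg\Gamma\big(a+\tfrac{i\varepsilon}2\big)+o(1).$$
The action is $S=\xi^2/4-\varepsilon\log\xi+\frac\varepsilon2\log|\varepsilon|-\frac\varepsilon2+o(1)$. The duplication and reflection formulas for $\Gamma$ show that the difference tends to $-\pi\beta_\pm(\pi\varepsilon)$.

No multiple of $\pi$ is missing. The limit of $\theta-S$ is continuous in $\varepsilon$, and by (16) it tends to the initial angle as $\varepsilon\to-\infty$. Applying (16) on $[\xi,\infty)$ now gives
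$$\theta(\xi)=S(\xi)-\pi\beta_\pm(\pi\varepsilon)+O(\xi^{-2})\qquad\text{for }\xi^2\ge8|\varepsilon|+1.\tag{17}$$

*Step 3: an end next to a short gap.* Let $G_i$ be the adjacent gap and $\rho=\min(\ell_i,\ell_{i+1})$. Suppose that $|G_i|\le\eta_0\rho$, with a small constant $\eta_0$ fixed below. Use $v=\pm(z-c_i)/\rho$, positive on our interval. Then
$$V\,dt^2=\Lambda_0^2\,\frac{v-v_0}{4v}\,k(v)^2\,dv^2,\qquad|v_0|\le\eta_0,$$
where $k(0)=1$ and $k$ is holomorphic and uniformly bounded for $|v|\le\frac12$. Comparing with the midpoint of the shorter band, Lemma 1 gives $\Lambda_0\gtrsim\mu$.

We remove $k$ by Moser's homotopy method. Let $\varrho=((v-v_0)/v)^{1/2}$. Let $k_0$ be the mean of $k$ between $0$ and $v_0$ with weight $|\varrho|$, and $k_0=1$ if $v_0=0$. The function
$$Z(v)=\frac1{\varrho(v)}\int_0^v\varrho\,(k-k_0)\,dv$$
is holomorphic and zero at $0$. By the choice of $k_0$ the same holds at $v_0$. So $Z$ is holomorphic in the whole disc.

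Fix a small $v_1$ and then $\eta_0\ll v_1$. On the circle $|v|=v_1$, and hence inside it, $|Z|\lesssim v_1^2$. Put $k_s=k+s(k_0-k)$. The Lie derivative of $\varrho k_s\,dv$ along the vector field $Z/k_s$ is $\varrho(k-k_0)\,dv$, which cancels its $s$-derivative. The flow from $s=0$ to $1$ therefore gives a map $v\mapsto\tilde v$ with
$$\varrho(v)\,k(v)\,dv=k_0\,\varrho(\tilde v)\,d\tilde v.$$
This map is real, fixes $0$ and $v_0$, and has derivative $1+O(v_1)$ for $|v|\le v_1/4$.

Set $\zeta=\sqrt{\tilde v}$ and $\Lambda_1=k_0\Lambda_0$. Then $U=\Lambda_1^2(\zeta^2-v_0)$. Up to a constant factor, $t$ is an odd holomorphic function of $\zeta$ with derivative $\asymp1$ on a fixed disc. So the boundary condition is preserved, and $|E|\le C$ in (15) on a fixed interval $[0,\zeta_0]$. The angles of $y$ and $u$ at $\zeta_0$ differ by $O(1/\Lambda_1)$.

By Sturm comparison the angle of $y$ lies between those for $E=-C$ and $E=C$. In the variable $\xi=\sqrt{2\Lambda_1}\,\zeta$ these are equations of Step 2 with $\varepsilon=\Lambda_1v_0/2+O(1/\Lambda_1)$. By the definition of $k_0$, the number $\pi\Lambda_1v_0/2$ equals $\Theta_i$ at a right end and $-\Theta_i$ at a left end. Since $|\partial_\varepsilon S|\lesssim\log(2+\xi^2/|\varepsilon|)$, the shift of $\varepsilon$ changes (17) by $O(\Lambda_1^{-1}\log\Lambda_1)$. This is the required bound.

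*Step 4: the other ends.* Suppose that $|G_i|>\eta_0\rho$. Consider the point of $G_i$ at distance $\eta_0\rho/2$ from the shorter band. Lemma 1 applied there gives $|\Theta_i|\asymp\Lambda_{G_i}\gtrsim\mu$. So $\beta$ may be replaced by its limit at $\pm\infty$. Put $b=\min(\ell_j,|G_i|)$, or $b=\ell_j$ at the ends $c_0$ and $c_d$. At distance $b/2$ from the end of the band, $\Lambda$ has a value $\Lambda_0\gtrsim\mu$.

If the band ends at some $c_k$, then $|V_t|V^{-3/2}\lesssim\Lambda_0^{-1}$ and $|V_{tt}|V^{-2}\lesssim\Lambda_0^{-2}$ from that point up to $c_k$, and $S\lesssim\Lambda_0$. By (16), $\theta-S$ equals the initial angle $0$ or $-\pi/2$ up to $O(1/\Lambda_0)$.

If the band ends at $\alpha_i$, put $v=\pm(z-\alpha_i)/b$. Then $V\,dt^2=\Lambda_1^2\,v\,k(v)^2dv^2$ with $\Lambda_1\asymp\Lambda_0$ and $k$ as before. The variable $\zeta=(\frac32\int_0^v\sqrt v\,k\,dv)^{2/3}$ gives $U=\Lambda_1^2\zeta$ and $|E|\le C$ on a fixed interval $[-\zeta_0,\zeta_0]$.

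In the gap $u_t/u\ge0$, so $y'/y\ge-C$ at $-\zeta_0$. The comparison equations $E=\pm C$ are Airy equations with the turning point shifted by $O(\Lambda_1^{-2})$. With these initial data their solutions are multiples of $\mathrm{Ai}+O(e^{-c\Lambda_1})\mathrm{Bi}$, with $c>0$. Hence $\theta=S-\pi/4+O(1/\Lambda_1)$ at $\zeta_0$. ∎

We have arrived at the quantization conditions
$$\kappa A_j(\alpha)=n_j+\gamma_j(\kappa,\alpha),\qquad j=1,\dots,d.\tag{18}$$

**Theorem 1.** Let $n_*=\min_jn_j$. Every nonconstant eigenstate $(\kappa_n,\alpha^{(n)})$ satisfies (18) up to $O(\log(2+n_*)/(1+n_*))$. If $n_*$ exceeds a constant depending on $\Omega$, then (18) has a solution, and every solution $(\kappa_{\rm sc},\alpha_{\rm sc})$ obeys
$$\Big|\frac{\kappa_n}{\kappa_{\rm sc}}-1\Big|\lesssim\frac{\log n_*}{n_*^2}.$$

*Proof.* Insert $\Phi_j=n_j$ into (14). This gives $\mu=n_*+O(1)$, and then the first claim.

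For large $n_*$ the continuous map $I\mapsto n+\gamma(I)$ sends a cube of fixed size about $n$ into itself. Brouwer's theorem gives a solution of (18).

Given any solution, replace $\kappa_{\rm sc}$ by $(1\pm s)\kappa_{\rm sc}$ and keep $\alpha_{\rm sc}$. Then $\kappa A_j$ changes by $\pm s(n_j+O(1))$, while $\gamma_j$ changes by $O(s)$. Take $s=Cn_*^{-2}\log n_*$ with $C$ large. By (14), all $\Phi_j$ exceed $n_j$ for the upper sign, and all lie below $n_j$ for the lower sign. Lemma 4 completes the proof. ∎

For $d=3$, deleting $\phi$ from (13) turns the numbers $4\gamma_j$ into the effective Maslov phases of [1], with $\Theta_\nu=\hbar\Theta_1$ and $\Theta_\lambda=-\hbar\Theta_2$. For the middle phase this follows by factoring the complex number whose argument is taken there as $(\pi_ye^{\Theta_1}+i)(\pi_ze^{-\Theta_2}+i)$. The term $\phi$ is small far from the separatrices. At a fixed value of $\Theta_i$ it does not decrease with $\kappa$.

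## 6 The Counting Function

**Theorem 2.** For every $d\ge3$ there is $\delta_d>0$ such that the remainder in (1) is $O(K^{d-3/2-\delta_d})$ for every ellipsoid in $\mathbb R^d$ with distinct semiaxes, under Dirichlet or Neumann conditions.

The proof occupies this section. We write $e(t)=e^{2\pi it}$ and take $K$ large. Near the edges of the patches we need an exponential sum estimate that uses no upper bound on $f''$.

**Lemma 6.** Let $Y$ run through a definable family of subsets of a patch image, with $\|f''^{-1}\|\le K^{3/7}$ on $Y$. Let $\mathcal L$ be a translate of $K^{-1}\mathbb Z^g$. For $1\le h\le K^{1/2}$,
$$\Big|\sum_{x\in Y\cap\mathcal L}e(hKf(x))\Big|\lesssim K^{g-1}(h+K^{3/7})\log^2K.$$

*Proof.* First let $g=2$. Since $\nabla f$ is bounded, (T1) on lines parallel to the axes gives $\int_Y\|f''\|\lesssim1$. Split $Y$ into $O(\log K)$ sets $Y_M$ on which $\max(1,\|f''^{-1}\|)\in[M,2M)$, with $M$ dyadic. For a $2\times2$ matrix, $|\det f''|=\|f''\|/\|f''^{-1}\|$. So $\nabla f(Y_M)$ has area $O(1/M)$; for $M=1$ this holds because it is bounded. By (T3), $h\nabla f(Y_M)$ meets $O(h^2/M+h)$ of the unit squares centred at points $m\in\mathbb Z^2$.

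Fix $m$, and let $Z_s=\{x\in Y_M:|h\nabla f-m|_\infty\le s\}$ for $s\le\frac12$. By (T1) and (T2), the projection of $Z_s$ to either axis lifts to $O(1)$ points and $C^1$ arcs in $Z_s$, along which both components of $\nabla f$ are monotone. The images of these arcs under $\nabla f$ have length $O(s/h)$. The arcs themselves therefore have length $O(Ms/h)$. Thus $Z_s$ meets $O(1+KMs/h)$ lattice lines in each direction.

Put $s_0=(h/KM)^{1/2}$. Then $Z_{s_0}$ contains $O(KM/h)$ lattice points. Split each dyadic shell $Z_s\setminus Z_{s/2}$ with $s\ge s_0$ according to the larger component of $h\nabla f-m$, and sum in that direction. By (T1) each line gives $O(1)$ intervals. On each interval the derivative of the phase is monotone and has distance at least $s/2$ from the integers. The Kusmin–Landau inequality [23, Thm. 2.1] bounds such a sum by $O(1/s)$.

A shell therefore contributes $O(1/s+KM/h)=O(KM/h)$. Summing over shells and squares gives $O(K(h+M)\log K)$, and summing over $M$ proves the case $g=2$. The argument is uniform for any definable family of functions with bounded domains and bounded gradients.

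For $g>2$ consider $\Delta(u,v)=f''(u,u)f''(v,v)-f''(u,v)^2$. At two suitable unit eigenvectors, $|\Delta|\ge\|f''\|/\|f''^{-1}\|$. This polynomial has degree at most two in each coordinate, so it is determined by its values at $u,v\in\{-1,0,1\}^g$. By equivalence of norms, one such pair has $|\Delta|\gtrsim\|f''\|/\|f''^{-1}\|$. The restriction of $f''$ to its plane has an inverse of norm $O(\|f''^{-1}\|)$.

Partition $Y$ definably according to this pair. Apply the case $g=2$ on each of the $O(K^{g-2})$ cosets of $K^{-1}(\mathbb Zu+\mathbb Zv)$ in $\mathcal L$ that meet $Y$. ∎

**Columns of states.** Fix the parities. For $n'\in\mathbb N_0^g$ let $\nu(n')$ be the number of $n_d$ with $\kappa_{(n',n_d)}\le K$. Every state has $I=n+O(1)$ by Theorem 1. Since $f$ is Lipschitz, (9) gives
$$\nu(n')=Kf(n'/K)+O(1),\tag{19}$$
and $\nu(n')=0$ unless $n'$ is within distance $O(1)$ of $K\mathcal X$.

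For each patch let $\bar\gamma=(\bar\gamma',\bar\gamma_d)\in[0,1]^d$ be the limit of $\gamma$ as $\kappa\to\infty$. In the patch, (14) implies
$$\Phi_j(K,\alpha)=KA_j-\bar\gamma_j+O\Big(\frac{\log K}{Kp}\Big).\tag{20}$$
Call $n'$ and the point $x=(n'+\bar\gamma')/K$ *regular* for the patch if three conditions hold:

- the cube $|y-x|_\infty\le1/K$ lies in the image of the patch;
- the minimum $p_*(x)$ of $p$ on this cube is at least $K^{-9/10}$;
- $\|f''(x)^{-1}\|\le K^{3/7}$.

The cube contains the cell $\mathcal C=(n'+[0,1]^g)/K$, so $n'$ is regular for at most one patch. By (10) and (T3), only $O(K^{g-0.54})$ columns near $K\mathcal X$ are regular for no patch.

Let $x$ be regular. Apply (20) at the two points obtained by shifting all coordinates of $x$ by $\pm C\log K/(K^2p_*)$. If $C$ is large, then $\Phi_j\ge n_j$ for all $j\le g$ at the first point, and $\Phi_j<n_j$ for all $j\le g$ at the second. By Lemma 4, $\nu(n')$ is at least $\lfloor\Phi_d\rfloor+1$ at the first point and at most $\lfloor\Phi_d\rfloor+1$ at the second. Thus
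$$\lfloor t-\epsilon\rfloor+1\le\nu(n')\le\lfloor t+\epsilon\rfloor+1,\qquad t=Kf(x)-\bar\gamma_d,\tag{21}$$
for every $\epsilon\ge\epsilon(x):=C'\log K/(Kp_*(x))$. We write $\nu(n')=t+\frac12+\mathcal E(x)$.

**The smooth part.** Expanding $f$ about $x$ in a regular cell gives
$$t+\frac12=K^{g+1}\int_{\mathcal C}f+K^g\int_{\mathcal C}\sum_{j=1}^d\big(\tfrac12-\bar\gamma_j\big)\omega_j+O(\operatorname{osc}_{\mathcal C}\nabla f).$$
By (T3), the boundary of each set $\{\omega_j>s\}$ meets $O(K^{g-1})$ cells. Integrating over $s\in[0,1]$ shows that the oscillations add up to $O(K^{g-1})$. We use (19) for the other columns and sum over patches and parities. This yields constants $C_0,C_1$ with
$$N(K)=C_0K^d+C_1K^{d-1}+\sum_{x\ \rm regular}\mathcal E(x)+O(K^{g-0.54}).\tag{22}$$

**The fluctuating part.** Fix the patch and the parities. Let $\varphi\ge0$ be smooth, even, supported in $[-1,1]$, and of integral one. We have
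$$\lfloor t+\epsilon\rfloor\le\int\lfloor t+2\epsilon+\epsilon s\rfloor\,\varphi(s)\,ds,$$
and a corresponding lower bound for $\lfloor t-\epsilon\rfloor$. Insert the Fourier series $\lfloor t\rfloor=t-\frac12+\sum_{h\ge1}\sin(2\pi ht)/(\pi h)$. For a weight $\chi\ge0$ on the regular points, with $\epsilon\ge\epsilon(x)$ on its support, (21) then gives
$$\Big|\sum_x\chi\mathcal E\Big|\lesssim\epsilon\sum_x\chi+\sup_{b\in\mathbb R}\Big|\sum_{h\ge1}\frac{\hat\varphi(\epsilon h)}h\,e(hb)\,S_\chi(h)\Big|,\qquad S_\chi(h)=\sum_x\chi(x)\,e(hKf(x)).\tag{23}$$

Let $\eta>0$ be small, depending only on $d$. Choose a smooth definable function $\varsigma$ that increases from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Put $\chi_0=\prod_J\varsigma(K^\eta|J|)$, the product being over all bands and gaps. We treat the weights $1-\chi_0$ and $\chi_0$ separately.

**Near the edges.** The weight $1-\chi_0$ is an average of the indicator functions of the definable sets $\{\chi_0<a\}$, $0<a<1$. These lie in $\{\lambda\le2K^{-\eta}\}$. Split the regular points of such a set into $O(\log K)$ parts with $s\le p_*<2s$, where $s\ge K^{-9/10}$. By (10) and (T3), each part has $O(K^g\min(K^{-\eta/2},s^{3/5}))$ points.

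On each part use (23) with
$$\epsilon=K^{-1/2+\eta/4}+\frac{C'\log K}{Ks}.$$
The first term of (23) is $O(K^{g-1/2-\eta/4}+K^{g-0.64}\log K)$. In the second term, the range $h>K^{1/2}$ is negligible because $\hat\varphi$ decays rapidly. Lemma 6 bounds the rest by $O(K^{g-1}(\epsilon^{-1}+K^{3/7})\log^3K)$. Hence
$$\Big|\sum_x(1-\chi_0)\,\mathcal E\Big|\lesssim K^{g-1/2-\eta/5}.\tag{24}$$

**Away from the edges.** Write $F\lessapprox G$ for $|F|\lesssim K^{C\eta}G$, with $C$ independent of $\eta$. By Lemma 3, on $\{\lambda\ge K^{-\eta}/2\}$ the quantities $1/p$ and $\|f''^{-1}\|$ are $\lessapprox1$. So is any fixed number of derivatives of $\alpha$, $f$ and $\chi_0$. For small $\eta$ all lattice points in the support of $\chi_0$ are therefore regular, and we may take $\epsilon=K^{-0.51}$ in (23). Only $h\le K^{0.52}$ matters.

A smooth partition of unity splits $\chi_0$ into $\lessapprox1$ pieces $\chi$ of diameter $K^{-C\eta}$. We take them so small that $\nabla f$ maps a neighbourhood of each support diffeomorphically onto a ball. Define
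$$\Psi(m,h)=hf(x)-m\cdot x,\qquad\text{where }\nabla f(x)=m/h.$$
This function is homogeneous of degree one. Poisson summation and stationary phase give
$$S_\chi(h)=\Big(\frac Kh\Big)^{g/2}\sum_{m\in\mathbb Z^g}a\Big(\frac mh\Big)\,e\big(K\Psi(m,h)+m\cdot\bar\gamma'\big)+O\big(K^{C\eta}(Kh)^{g/2-1}\big).\tag{25}$$
Here $a(\nabla f)$ equals $\chi\,|\det f''|^{-1/2}$ times a constant of modulus one.

The loss in (25) is indeed only $K^{C\eta}$. An affine change of variables with distortion $\lessapprox1$ reduces $f$ on each piece, up to linear terms and a scale factor, to a small perturbation of a quadratic form with eigenvalues $\pm1$. The uniform estimates [24, Thms. 7.7.1 and 7.7.5] then apply to the $O(h^g)$ terms with $|m|\lesssim h$. The other terms are negligible by integration by parts.

For $g\ge3$, Eq. (25) gives $S_\chi(h)\lessapprox(Kh)^{g/2}\le K^{0.76g}$. Since $0.76g<g-0.51$, this suffices.

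For $g=2$ we also use cancellation in the sum over $(m,h)$. By homogeneity, at any point $\xi=(m,h)$,
$$D^4\Psi(\xi)[\xi,\xi,\cdot,\cdot]=2D^2\Psi(\xi).$$
At $h=1$ we have $\partial_m^2\Psi=-f''^{-1}$, so $\|D^4\Psi\|\gtrapprox1$. A quartic form in three variables is determined by its values on $\{-2,\dots,2\}^3$. Some vector $u$ in this set therefore has $|\partial_u^4\Psi|\gtrapprox1$. Since $D^5\Psi\lessapprox1$, one $u$ serves for a whole piece if the pieces are small enough.

On a dyadic range $H\le h<2H$ we sum along the $O(H^2)$ lattice lines with direction $u$. Each has length $O(H)$. Along it the fourth derivative of the phase has size $KH^{-3}$, up to factors $K^{C\eta}$. Van der Corput's test [25, Thm. 5.13] states that
$$\Big|\sum e(F(k))\Big|\lesssim A^{1/4}N\lambda_4^{1/14}+N^{3/4}\lambda_4^{-1/14}$$
on an interval of length $N\ge1$ where $\lambda_4\le|F^{(4)}|\le A\lambda_4$. Linear terms in the phase are irrelevant, and the amplitude $Kh^{-2}\hat\varphi(\epsilon h)a(m/h)$ is removed by partial summation. The dyadic range thus contributes
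$$\lessapprox K^{15/14}H^{11/14}+K^{13/14}H^{27/28}\lesssim K^{1.48}$$
to (23). For all $g\ge2$ and sufficiently small $\eta$ we conclude that
$$\Big|\sum_x\chi_0\,\mathcal E\Big|\lesssim K^{g-0.51}.\tag{26}$$

**The coefficients.** Equations (22), (24) and (26) give
$$N(K)=C_0K^d+C_1K^{d-1}+O(K^{d-3/2-\delta_d})$$
with $\delta_d=\min(\eta/5,\,0.01)$. For a smooth domain the heat trace has the expansion [26]
$$\sum_ne^{-t\kappa_n^2}=\frac{|\Omega|}{(4\pi t)^{d/2}}\mp\frac{|\partial\Omega|}{4(4\pi t)^{(d-1)/2}}+O(t^{1-d/2}).$$
Comparing it with the Laplace transform of $N$ identifies $C_0$ and $C_1$ with the coefficients in (1). This proves Theorem 2. ∎

## 7 Conclusions and Outlook

The description in [1] of the spectrum as a deformed lattice in action space holds with an error bound in every dimension, once the phase $\phi$ is included. The bound is strong enough to count the states. The Hessian of the energy surface is nondegenerate in every patch, and this pushes the Weyl remainder below the order $K^{d-3/2}$ that is unavoidable for the ball.

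The results have three limitations. First, for states with a bounded quantum number Theorem 1 only places the actions within $O(1)$. Sharper statements there would need Airy zeros at the boundary and further model equations where several caustics meet a focal set.

Second, we have not computed $\delta_d$, and the proof gives a small value. The mean of $|R|$ is at least of order $K^{d-2}$ for smooth convex domains [11], so the true exponent lies in $[d-2,\,d-3/2)$.

Third, the constant in (2) cannot stay bounded as the ellipsoid approaches a ball. Ellipsoids with some equal axes are not covered, and the transition between these regimes remains open.

## References

1. H. Waalkens, J. Wiersig, H. R. Dullin, *Triaxial ellipsoidal quantum billiards*, Ann. Phys. 276 (1999) 64; arXiv:chao-dyn/9812012.
2. M. V. Fedoryuk, *Lamé wave functions*, Math. USSR-Izv. 33 (1989) 179; *The Lamé wave equation*, Russian Math. Surveys 44:1 (1989) 153.
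3. M. Sieber, *Semiclassical transition from an elliptical to an oval billiard*, J. Phys. A 30 (1997) 4563.
4. H. Hezari, S. Zelditch, *Eigenfunction asymptotics and spectral rigidity of the ellipse*, arXiv:2006.16685.
5. F. W. J. Olver, *Second-order linear differential equations with two turning points*, Phil. Trans. R. Soc. A 278 (1975) 137.
6. Y. Colin de Verdière, B. Parisse, *Singular Bohr–Sommerfeld rules*, Commun. Math. Phys. 205 (1999) 459.
7. V. Ivrii, *Second term of the spectral asymptotic expansion of the Laplace–Beltrami operator on manifolds with boundary*, Funct. Anal. Appl. 14 (1980) 98.
8. Yu. Safarov, D. Vassiliev, *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators*, AMS, 1997.
9. N. V. Kuznetsov, *Asymptotic formulae for the eigenvalues of an elliptic membrane*, Dokl. Akad. Nauk SSSR 161 (1965).
10. J. Guo, T. Jiang, Z. Wang, X. Yang, *Bessel functions and Weyl's law for balls and spherical shells*, arXiv:2412.14059.
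11. S. Eswarathasan, I. Polterovich, J. A. Toth, *Smooth billiards with a large Weyl remainder*, arXiv:1304.6440.
12. Y. Colin de Verdière, *Spectre conjoint d'opérateurs pseudo-différentiels qui commutent II*, Math. Z. 171 (1980) 51.
13. G. Popov, P. Topalov, *On the integral geometry of Liouville billiard tables*, Commun. Math. Phys. 303 (2011) 721.
14. V. Dragović, M. Radnović, *Periodic ellipsoidal billiard trajectories and extremal polynomials*, arXiv:1804.02515.
15. F. Barroero, M. Widmer, *Counting lattice points and o-minimal structures*, arXiv:1210.5943.
16. S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, *A stationary set method for estimating oscillatory integrals*, arXiv:2103.08844.
17. E. Krätzel, W. G. Nowak, *Lattice points in large convex bodies*, Monatsh. Math. 112 (1991) 61.
18. G. Comte, J.-M. Lion, J.-P. Rolin, *Nature log-analytique du volume des sous-analytiques*, Illinois J. Math. 44 (2000) 884.
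19. L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996) 497.
20. F. V. Atkinson, A. B. Mingarelli, *Multiparameter Eigenvalue Problems: Sturm–Liouville Theory*, CRC Press, 2011.
21. H. Volkmer, *Multiparameter Eigenvalue Problems and Expansion Theorems*, Lecture Notes in Math. 1356, Springer, 1988.
22. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge, 2010.
23. S. W. Graham, G. Kolesnik, *Van der Corput's Method of Exponential Sums*, Cambridge, 1991.
24. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
25. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.
26. H. P. McKean, I. M. Singer, *Curvature and the eigenvalues of the Laplacian*, J. Differential Geom. 1 (1967) 43.
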